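\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\begin{document}

\title{Meyniel's bound fails for directed and undirected weighted graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider cops and robbers on graphs whose edges take time to cross, where a player cannot turn around inside an edge. We show that the analogue of Meyniel's conjecture is false: there are undirected weighted graphs on $n$ vertices with cop number at least $n^{0.51}$. For weighted digraphs, even the weak form of the conjecture is false. An arbitrarily small relative change in the arc lengths of a two-generator Cayley digraph raises its cop number from at most $2$ to $\Omega(n/\log^2 n)$.
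\end{abstract}

\maketitle

\section{Introduction}

In the game of cops and robbers, several cops and then one robber are placed on a finite connected graph or strongly connected digraph $\Gamma$. The two sides move alternately, starting with the cops, and see each other at all times. On a turn, each player of the moving side may wait or cross one edge, respecting its direction if it has one. The \emph{cop number} $c(\Gamma)$ is the least number of cops who can force one of them to share a position with the robber.

We study this game when edges have travel times. Give each edge or arc a positive integer \emph{length} $\ell$, and replace it by a path with that many steps. The game is played on the resulting graph, with the rule that a player inside one of these paths may wait or go on, but may not turn around. A player who starts inside a path chooses a direction. We write $c(\Gamma,\ell)$ for the cop number of this \emph{weighted} game, and the word \emph{vertex} always refers to a vertex of $\Gamma$. If all lengths are $1$, we recover the usual game. In a digraph, turning around is impossible anyway, so $c(\Gamma,\ell)$ is the ordinary cop number of a subdivision of $\Gamma$.

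The game is due to Quilliot \cite{Q} and to Nowakowski and Winkler \cite{NW}, the cop number to Aigner and Fromme \cite{AF}, and the directed game to Hamidoune \cite{H}. Subdividing all edges of a graph equally has little effect on its cop number; see \cite{M2}, and see \cite{GMS} for such subdivisions of oriented graphs. Mohar \cite{M2} also considers metric graphs with arbitrary edge lengths, on which players may turn around anywhere.

The central problem on the cop number is Meyniel's conjecture, recorded by Frankl \cite{F}, that $O(\sqrt n)$ cops suffice on every connected graph of order $n$. Baird and Bonato \cite{BB} ask the same question for digraphs. The conjectured bound holds for abelian Cayley graphs, by Bradshaw \cite{B}, and for abelian Cayley digraphs, by Bradshaw, Hosseini and Turcotte \cite{BHT}. The \emph{weak} conjecture asks only for $O(n^{1-\varepsilon})$ cops. For undirected graphs it was recently proved by Erde \cite{E}, who improved the bound $n^{1-o(1)}$ of \cite{LP,SS} to $O(n^{3/4}\log n)$ and reports that Geneson independently obtained essentially the same bound. For digraphs, Frieze, Krivelevich and Loh \cite{FKL} proved the bound $O(n(\log\log n)^2/\log n)$. Square-root bounds have also been proposed in terms of parameters that ignore edge lengths. Mohar conjectured that the largest cop number in genus $g$ is $g^{1/2+o(1)}$ \cite{BM,M1}, and a similar bound has been suggested for treewidth \cite{Bose}. It is therefore natural to ask whether Meyniel's bound survives when edges have different lengths.

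We show that it does not. To our knowledge, no lower bound of order larger than $\sqrt n$ has previously appeared for the weighted game, directed or undirected. We do not settle Meyniel's conjecture for unweighted graphs or digraphs, since subdividing our examples adds many vertices. Our undirected result also uses the rule against turning around, so it does not disprove Mohar's conjecture.

In Section \ref{general}, we give a general criterion for the robber to escape. In Section \ref{directed}, we apply it to a Cayley digraph of a lamplighter group with nearly equal arc lengths, and obtain cop number greater than $n/(12\log_2^2 n)$. This is within a polylogarithmic factor of the trivial upper bound $n$. In Section \ref{undirected}, we construct undirected weighted graphs with cop number at least $n^{0.51}$. Section \ref{further} lists some open questions.

\section{Notation and a general escape strategy}\label{general}

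Time $s$ denotes the moment after the robber's $s$th move and the cops' reply to it. In particular, time $0$ follows the first cop move. The cops can walk from any starting position to any other, so to prove a lower bound it suffices to let the robber escape from one starting position of our choice. We will start all players at vertices.

Our robber never waits, and his route is determined by an infinite sequence of bits, which he chooses one after another. He chooses bits only at vertices, knowing the current positions of the cops, and he may choose several at the same vertex. His route is divided into consecutive \emph{stages} $0,1,2,\dots$, each containing a prescribed positive number of bits. Stage $t$ begins at time $\tau_t$, at a vertex $v_t$.

\begin{defn}
The \emph{base} of a cop is the last vertex that he has occupied. A \emph{scenario} for a cop consists of a route of the robber and a legal trajectory of that cop, both continued forever regardless of captures. A \emph{hit} occurs when the robber is at the cop's base.
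\end{defn}

Every capture leads to a hit, in the following sense. A capture at a vertex is itself a hit. Suppose that the capture happens inside an edge which the robber is crossing from $v$ to $w$. If the cop is travelling in the same direction, then he left $v$ no later than the robber did, so there was a hit at $v$. If he is travelling in the opposite direction, then his base is $w$, and there is a hit at $w$ in the scenario in which he waits from now on.

\begin{defn}
A \emph{threat with deadline $T$} is a set of scenarios for one cop, in each of which the first hit occurs in stage $T$. A threat is \emph{possible} if one of its scenarios agrees with the play so far. A bit is a \emph{test} for a threat if, whenever the robber is about to choose this bit, at most one of its two values leaves the threat possible.
\end{defn}

Informally, a test is a bit that the cop has to guess, and the next lemma says that about $2^\beta$ cops are needed if every threat has $\beta$ tests. Its proof uses the potential method of Erd\H{o}s and Selfridge \cite{ES}, with a discount that allows the game to last forever. Similar weights appear in \cite{BHMS} and \cite{Mi}.

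\begin{lem}\label{escape}
Let $L$, $m$ and $\beta$ be positive integers such that the following hold.
\begin{enumerate}
\item No scenario has a hit before stage $L$.
\item For each $T\ge L$, the scenarios, for all cops together, whose first hit occurs in stage $T$ can be partitioned into at most $m$ threats. Each of these threats has at least $\beta$ tests in stages $T-L,\dots,T-1$.
\item $3m(L+1)\le 2^\beta$.
\end{enumerate}
Then the robber can avoid capture forever.
\end{lem}

\begin{proof}
Let $\theta=1+1/L$. During stage $t$, give each possible threat with deadline $T\in\{t+1,\dots,t+L\}$ the weight $\theta^{T-t}2^{-r}$, where $r$ is the number of its tests in stages $T-L,\dots,T-1$ that have not yet been chosen. Let $\Phi$ be the sum of the weights. We show that the robber can maintain $\Phi<1$.

When stage $t$ begins, the threats with deadline $t+L$ have total weight at most $m\theta^L2^{-\beta}<1/(L+1)$. By (1), these are the only threats counted when $t=0$.

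Consider the choice of a bit. If it is a test for a threat, then the weight of that threat doubles for at most one value and vanishes for the other. If it is not a test, then the weight does not increase. Hence the robber can choose a value for which $\Phi$ does not increase. When a new stage begins, the old weights are dropped or divided by $\theta$, and the threats with one new deadline are added. Afterwards,
\[
\Phi<\frac{L}{L+1}+\frac1{L+1}=1.
\]

Suppose that the robber is captured. Then the play extends to a scenario with a hit no later than the next vertex of his route. Let the first hit of this scenario occur in stage $T$. All bits of stage $T-1$ were chosen before the capture. Immediately after the last of them was chosen, the threat containing this scenario was possible and had weight $\theta>1$, a contradiction.
\end{proof}

We will create tests by perturbing lengths so that time lost on one edge cannot be recovered on later edges. An integer has \emph{order} $g$ if it equals $\sum_{j=0}^g\epsilon_j4^j$, where each $\epsilon_j\in\{-1,0,1\}$ and $\epsilon_g\ne0$.

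\begin{lem}\label{sign}
Suppose that $c_1$ has order $g$, and that the nonzero numbers among $c_2,\dots,c_q$ have distinct orders smaller than $g$. Then for all bits $a_1,\dots,a_q$, the sum $\sum_j(-1)^{a_j}c_j$ is nonzero and has the sign of $(-1)^{a_1}c_1$.
\end{lem}

\begin{proof}
A number of order $j$ has absolute value strictly between $\frac23 4^j$ and $\frac43 4^j$. Thus $|c_2|+\dots+|c_q|<\frac49 4^g<|c_1|$.
\end{proof}

\section{Lower bound for weighted Cayley digraphs}\label{directed}

In this section, we perturb the arc lengths of the directed butterfly.

\begin{defn}
For $d\ge4$, the digraph $B_d$ has vertex set $\{0,1\}^d\times\Z/d\Z$. For each vertex and each bit $a$, it has an arc
\[
(w_0w_1\cdots w_{d-1},\,i)\longrightarrow(w_1\cdots w_{d-1}a,\,i+1).
\]
We call $i$ the \emph{layer} of the vertex $(w,i)$, and we let $\varphi(w,i)=\sum_j4^jw_j$. Given an integer $M\ge 2d\,4^d$, the arc leaving a vertex $v$ with bit $a$ has length
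\[
\ell=M+(-1)^a\varphi(v).
\]
\end{defn}

The digraph $B_d$ is strongly connected and has $d2^d$ vertices. The substitution $w_j=x_{i+j}$ identifies it with the Cayley digraph of the lamplighter group $(\Z/2\Z)\wr(\Z/d\Z)$ whose two generators are ``step'' and ``switch the current lamp, then step.'' Without the perturbation, the cops win by copying the robber.

\begin{prop}\label{equal}
If all arcs of $B_d$ have the same length, then two cops capture the robber.
\end{prop}

\begin{proof}
One cop waits at a vertex in layer $0$. The other chases the robber along shortest paths, so the robber cannot wait forever and eventually reaches a vertex in layer $0$. From then on, the first cop advances whenever the robber does, and uses the same bits. After $d$ arcs they are at the same vertex.
\end{proof}

With the lengths $\ell$, a cop who waits to see the robber's next bit can afford to copy only one of its two values. The other value puts him on a slightly longer arc than the robber's. As he continues to copy, the differences between their arc lengths shrink too quickly for him to recover.

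\begin{lem}\label{dirtests}
Let stage $t$ consist of the robber's crossing of one arc, with bit $a_t$. Fix a cop and $T\ge d-2$, and consider the threat consisting of all his scenarios whose first hit occurs in stage $T$. Then $a_t$ is a test whenever $1\le T-t\le d-2$.
\end{lem}

\begin{proof}
Write $q=T-t$, and let $u$ be the cop's base at time $\tau_t$. We show that, in any scenario of the threat, the positions at time $\tau_t$ determine $a_t$.

Let $j$ be the number of arcs that the cop finishes after time $\tau_t$ and by time $\tau_T$. He cannot cross $q+1$ entire arcs in this time, because
\[
(q+1)(M-4^d)>q(M+4^d).
\]
Hence $j\le q+1\le d-1$, and $j\le q$ if he is at a vertex at time $\tau_t$. In particular, the layer of $u$ determines $j$. Note that $a_t$ is the entry with index $d-q$ in the word of $v_T$. There are three cases.
\begin{enumerate}
\item If $j<q$, then $a_t$ is the entry with index $d-q+j$ in the word of $u$.
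\item If $j=q$ and the cop is inside an arc, then $a_t$ is the bit of that arc.
\item Otherwise, the cop is at a vertex $u'$ in the layer of $v_t$, or on an arc leading to such a vertex. He leaves $u'$ no earlier than time $\tau_t$ and follows the bits $a_t,\dots,a_{T-1}$. His route from $u'$ to $v_T$ is therefore no longer than the robber's route from $v_t$ to $v_T$.

If $u'=v_t$, then the two routes coincide, so the cop must be at $v_t$ at time $\tau_t$. This is an earlier hit, which is excluded. Thus $c_1=\varphi(u')-\varphi(v_t)$ has order $g$, where $g$ is the largest index at which the two words differ. Each time the same bit is appended to both words, this index decreases by one, until the words are equal. By Lemma \ref{sign}, the length of the cop's route minus that of the robber's has the sign of $(-1)^{a_t}c_1$. This sign must be negative, which determines $a_t$. \qedhere
\end{enumerate}
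\end{proof}

\begin{thm}\label{dirthm}
Let $\varepsilon>0$, $d\ge4$ and $n=d2^d$. There are arc lengths $\ell$ on the $n$-vertex Cayley digraph $B_d$, all within a factor $1+\varepsilon$ of one another, such that
\[
c(B_d,\ell)>\frac{n}{12\log_2^2 n}.
\]
\end{thm}

\begin{proof}
Choose $M$ large enough that the lengths have ratio at most $1+\varepsilon$. Start $k$ cops at a vertex in layer $0$ and the robber at a vertex in layer $2$. For $T\le d-3$, a cop needs at least $T+2$ arcs to reach $v_T$. By the inequality in the preceding proof, he has finished at most $T+1$ arcs by time $\tau_T$. Thus there is no hit before stage $d-2$.

By Lemma \ref{dirtests}, we may apply Lemma \ref{escape} with $L=\beta=d-2$ and $m=k$ whenever $3k(d-1)\le2^{d-2}$. Hence $c(B_d,\ell)>2^d/(12d)=n/(12d^2)$, and $d\le\log_2 n$.
\end{proof}

This has a consequence for the ordinary directed game. The \emph{cycle rank} of a connected digraph is its number of arcs minus its number of vertices, plus one. It is unchanged by subdivision and bounds the genus from above. Since $B_d$ has cycle rank $n+1$, we obtain the following.

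\begin{coro}
For infinitely many $g$, there is a strongly connected unweighted digraph of cycle rank $g$, and hence of genus at most $g$, with cop number $\Omega(g/\log^2g)$.
\end{coro}

For cycle rank this is nearly optimal, as $g$ cops can occupy a set meeting every cycle while one more cop forces the robber to move.

\section{Lower bound for undirected weighted graphs}\label{undirected}

In an undirected graph, a cop can also approach the robber from the front, which is the kind of interception used in \cite{E}. Walking backward through a butterfly, he can copy the older half of the robber's word and needs to guess only the newer half. Small perturbations do not prevent this, and it costs only about $\sqrt n$ cops.

We overcome this by letting the robber choose a whole block of bits in each stage. Three quarters of the block are chosen one at a time in a tree of short perturbed edges, which defeats cops who copy him. The last quarter is chosen all at once, by selecting a long edge. A block is forgotten after ten stages, so a vertex records at most $9\frac34$ blocks. If the long edges become slightly longer from each stage to the next, then a cop coming from the front must guess five blocks, which is more than half of this.

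The lengths cannot increase forever, and near the place where they are reset, such a cop needs to guess only four blocks. We protect that place with additional blocks, which are remembered for a long time and are forgotten at widely separated stages.

\begin{defn}\label{blocks}
Let $N$ be a positive integer. For $1\le j\le200$, let $b_j=-20j$ and $e_j=100\cdot4^j$. Let $L=e_{200}+4000$ and $P=10L$. A \emph{block} is a list of bits with an integer \emph{birth} $b$ and \emph{death} $e$. It is \emph{alive} at $i$ if $b<i<e$. We use two kinds of blocks.
\begin{itemize}
\item For each $j$, there is a \emph{reserve block} of $40N$ bits with birth $b_j$ and death $e_j$. These blocks are repeated with period $P$. The \emph{range} of a reserve block with birth $b$ and death $e$ is the interval $[b-10,e]$.
\item For each integer $b$, there is a \emph{regular block} of $4\sigma_bN$ bits with birth $b$ and death $b+10$. Here $\sigma_b$ is $1200$ minus the number of reserve blocks whose range contains $b$. The first $3\sigma_bN$ bits of this block are its \emph{tree bits}.
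\end{itemize}
\end{defn}

Ranges from different periods are disjoint, so $1000\le\sigma_b\le1200$. Every block satisfies $10\le e-b\le L$. The numbers $L$ and $P$ are absolute constants, and only $N$ will grow.

\begin{defn}
The graph $\Gamma_N$ has layers indexed by $\Z/P\Z$. Layer $i$ contains one \emph{hub} for each assignment of values to the blocks alive at $i$. Each hub is the root of its own complete binary tree of depth $3\sigma_iN$, which also belongs to layer $i$. The edges from a tree vertex to its children are labelled $0$ and $1$.

A leaf in the tree of a hub $h$ of layer $i$ is joined by a \emph{long edge} to every hub $h'$ of layer $i+1$ such that
\begin{itemize}
\item $h$ and $h'$ agree on all blocks alive at both $i$ and $i+1$, and
\item the labels on the path from $h$ to the leaf are the values in $h'$ of the tree bits born at $i$.
\end{itemize}
\end{defn}

We say that a vertex \emph{stores} the values assigned by its hub. Adjacent vertices agree on every block that both store. The graph is connected, since a player moving forward may choose the value of each block at its birth.

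\begin{lem}\label{size}
The graph $\Gamma_N$ has at most $2P\cdot2^{47000N}$ vertices.
\end{lem}

\begin{proof}
Suppose that $A$ reserve blocks are alive at $i$. Their ranges contain $[i-9,i]$, so $\sigma_b\le1200-A$ on this interval. Layer $i$ has fewer than $2^{xN+1}$ vertices, where
\[
x=\sum_{b=i-9}^{i-1}4\sigma_b+3\sigma_i+40A\le39(1200-A)+40A\le47000. \qedhere
\]
\end{proof}

We now choose the lengths. Let $D=3600N$, which bounds the depth of every tree, and let $R=5000N$. For each $e$, give the bits of the blocks with death $e$ distinct indices $\iota\in\{0,\dots,R-1\}$, periodically in $e$.

\begin{defn}
For a hub $h$ in layer $i$, let
\[
\varphi(h)=\sum_z h(z)\,4^{R(e(z)-i)+\iota(z)}.
\]
Here $z$ runs over the bits stored at $h$, with value $h(z)$, death $e(z)$ and index $\iota(z)$. Set
\[
F=4^D\max_h\varphi(h),\qquad K=30DF,\qquad \delta=2KD(L+1),\qquad M=2P^2\delta.
\]
In the tree of $h$, an edge with label $a$ between depths $j$ and $j+1$ has length
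\[
K+(-1)^a4^{D-j}\varphi(h).
\]
A long edge between layers $i$ and $i+1$ has length $\ell_i=M+\delta\,(i\bmod P)$, where $0\le i\bmod P<P$.
\end{defn}

We lift the layers to the integers and give layer $i$ a \emph{height} $H_i$, where $H_0=0$ and $H_{i+1}-H_i=\ell_i$. Height varies linearly along long edges and is constant on trees. A block with birth $b$ and death $e$ is \emph{hard} at $p$ if it is alive at $p$ and
\[
H_e-H_p>H_p-H_b+2\delta.
\]
These are the blocks that a cop must guess if he comes from the front and stops moving backward in layer $p$.

\begin{lem}\label{hard}
For every $p$, there is a collection of blocks, hard at $p$, with at least $23980N$ bits in total. It consists of regular blocks born in $[p-5,p-1]$ and of reserve blocks that are still alive at $p+9$.
\end{lem}

\begin{proof}
A block alive at $p$ is hard if $e-p>p-b$, because then
\[
(H_e-H_p)-(H_p-H_b)\ge M-P^2\delta>2\delta.
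\]
This applies to the regular blocks born in $[p-4,p-1]$. Call the $j$th reserve block \emph{useful} if $b_j<p\le e_j/3$, and extend this definition periodically. A useful block is hard at $p$, since $e_j/3>20j$, and it is alive at $p+9$.

If $p$ is within distance $4$ of a multiple of $P$, then $200$ reserve blocks are useful. Together with the four regular blocks above, they contain at least $(8000+16000)N$ bits.

Otherwise, the numbers $\ell_{p-5},\dots,\ell_{p+4}$ increase in steps of $\delta$. The last five exceed the first five by $25\delta$ in total, so the regular block born at $p-5$ is also hard. Let $A$ be the number of useful blocks. If the range of another reserve block meets $[p-5,p-1]$, then $p$ lies, modulo $P$, in one of the intervals
\[
(b_j-10,\,b_j]\qquad\text{or}\qquad(e_j/3,\,e_j+5].
\]
These $400$ intervals are pairwise disjoint modulo $P$, so there is at most one such block. Hence $\sigma_b\ge1199-A$ for $p-5\le b\le p-1$. The five regular blocks and the useful blocks therefore contain at least
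\[
\bigl(20(1199-A)+40A\bigr)N\ge23980N
\]
bits.
\end{proof}

The robber always moves forward. In stage $i$, he starts at a hub $v_i$ of layer $i$, descends its tree, and crosses a long edge to $v_{i+1}$. The bits of this stage are those of the blocks born at $i$. He chooses the tree bits while descending and all the others at the leaf.

Fix a cop and $T\ge L$. Consider a scenario whose first hit occurs at time $s^*$, at a vertex $w$ in the tree of $v_T$. We lift the cop's trajectory so that $w$ lies in layer $T$. A \emph{backward crossing} is a complete crossing of a long edge toward the lower layer, finished by time $s^*$. When computing the cop's height, we treat him as staying at $w$ after his last arrival there.

The cop gains at most one unit of height per move. The robber gains exactly one, except while he is in a tree, and he spends at most $\delta$ moves in trees during stages $T-L,\dots,T$. Their heights agree at time $s^*$. Thus, at every time $s\in[\tau_{T-L},s^*]$,
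\begin{equation}\label{lead}
\text{cop's height}-\text{robber's height}\ \ge\ -\delta.
\end{equation}
If the cop makes an entire backward crossing after time $s$, then the same argument gives
\begin{equation}\label{biglead}
\text{cop's height}-\text{robber's height}\ \ge\ 2M-\delta>0.
\end{equation}

The next lemma is the analogue of Lemma \ref{dirtests}. It is here that we need the rule against turning around.

\begin{lem}\label{forward}
Let $T-9\le i<T$. Suppose that, in every scenario of a threat with deadline $T$, no backward crossing ends after time $\tau_i$. Then every tree bit of stage $i$ is a test for this threat.
\end{lem}

\begin{proof}
Suppose that the robber is about to choose a tree bit $a$, at time $s$ and at a vertex $x$ in the tree of $v_i$. We show that the positions at time $s$ determine $a$ in every scenario of the threat.

By \eqref{lead} and the hypothesis, the cop's base lies in one of the layers $i-1,\dots,T$, so its lifted layer is determined by his position. All blocks born in stages $i,\dots,T-1$ are alive at $T$. As the cop makes no further backward crossing, he cannot change these blocks once he stores them. If his base is in a layer above $i$, it therefore already stores $a$. If he is on a long edge leading from layer $i$ to layer $i+1$, then the end of that edge stores $a$.

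Otherwise, by \eqref{lead}, he is in the tree of a hub $h$ of layer $i$, or on a long edge leading to such a hub. Let $y$ be the vertex that he occupies, or the vertex toward which he is heading if he is inside an edge. Let $x'$ be the vertex in the tree of $h$ reached by the same labels as $x$. The cop must go on from $y$ and leave this tree through the child of $x'$ with label $a$. He then enters the tree of $v_T$ at its root. Since the robber takes the direct path from $v_T$ to $w$, the cop must reach $v_T$ by time $\tau_T$.

Compare the robber's route from $x$ to $v_T$ with the route from $x'$ to $v_T$ that uses the same bits. Corresponding long edges have equal lengths, and each route has at most $9D$ tree edges. So the lengths of the two routes differ by at most $18DF<K-F$. We consider two cases.
\begin{enumerate}
\item The vertex $y$ is a proper descendant of $x'$. Returning to $x'$ would take at least $K-F$ moves, and the cop would arrive at $v_T$ too late. Hence $a$ is the label of the first edge on the path from $x'$ to $y$.

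\item The vertex $y$ is not a proper descendant of $x'$. Then the cop is at $x'$ at some time $s'\ge s$, so the route from $x'$ is no longer than the route from $x$. If $h=v_i$, then the routes coincide and $s'=s$, which gives an earlier hit. Thus $\varphi(h)-\varphi(v_i)$ has some order $g$, determined by a differing bit with latest death.

In layer $i+q$, the hubs of the two routes differ only in those bits on which $h$ and $v_i$ differ and which are still alive. The difference of their $\varphi$-values is therefore zero or has order $g-Rq$. In the latter case, the corresponding tree edges at depth $j$ differ in length by a number of order $g-Rq+D-j$. Since $0\le j<D\le R$, these orders strictly decrease along the routes. Lemma \ref{sign} now gives $(-1)^a(\varphi(h)-\varphi(v_i))<0$, which determines $a$. \qedhere
\end{enumerate}
\end{proof}

\begin{lem}\label{backward}
Suppose that, in every scenario of a threat with deadline $T$, the last backward crossing ends in layer $p$. If a block is hard at $p$ and alive at $T$, then all its bits are tests for this threat.
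\end{lem}

\begin{proof}
Let the block have birth $b$ and death $e$, so that $T-L<b<p\le T<e$. Consider a scenario of the threat, and let its last backward crossing end at time $s_0$. We claim that every vertex occupied by the cop at a time $s\in[\tau_b,s^*]$ lies in a layer strictly between $b$ and $e$. From time $s_0$ on, he visits only layers $p,\dots,T$, so we may assume that $s<s_0$.

If he is in a layer at most $b$ at time $s$, then he is no higher than the robber, and his entire last backward crossing is still to come. This contradicts \eqref{biglead}. If he is in a layer at least $e$, then $s_0\ge\tau_b+H_e-H_p$. At time $s_0$, the robber's height is then at least
\[
H_b+(H_e-H_p)-\delta>H_p+\delta,
\]
while the cop's height is $H_p$. This contradicts \eqref{lead} and proves the claim.

It follows that all these vertices store the same value of the block as $w$, which is the value chosen by the robber. If the cop's base at time $\tau_b$ stores the block, then it also stores this value. If it does not, then the cop is inside an edge that he must finish, and the end of that edge stores this value. In both cases, his position at time $\tau_b$ determines every bit of the block.
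\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{undirthm}
For infinitely many $n$, there is a connected undirected graph $\Gamma$ on $n$ vertices with edge lengths $\ell$ such that $c(\Gamma,\ell)\ge n^{0.51}$.
\end{thm}

\begin{proof}
We use $\Gamma_N$ with the lengths defined above. Start the robber at a hub in layer $0$ and $k$ cops at a hub in layer $5L$. The first $L$ stages take fewer than $2LM$ moves, so during them no player moves more than $2L$ layers from his start. As $P=10L$, there is no hit before stage $L$.

Fix a cop and $T\ge L$. We divide his scenarios with first hit in stage $T$ into eleven threats. The first contains those in which no backward crossing ends after time $\tau_{T-9}$. By Lemma \ref{forward}, it has at least $9\cdot3000N=27000N$ tests.

In every other scenario, the last backward crossing ends after time $\tau_{T-9}$. By \eqref{lead}, it ends in a layer $p=T-u$ with $0\le u\le9$. We form one threat for each $u$, and consider the blocks supplied by Lemma \ref{hard}. By Lemma \ref{backward}, those that are alive at $T$ consist of tests.

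If $u\le4$, then all of these blocks are alive at $T$, giving at least $23980N$ tests. If $5\le u\le9$, then at most $u-4$ of them have died, and each of these has at most $4800N$ bits. However, \eqref{lead} shows that the last backward crossing ends by time $\tau_{p+1}$. Lemma \ref{forward} then gives at least $3000(u-1)N$ further tests, in stages $p+1,\dots,T-1$. Since
\[
3000(u-1)-4800(u-4)=1800(9-u)\ge0,
\]
we again have at least $23980N$ tests.

All these tests lie in stages $T-L,\dots,T-1$. Lemma \ref{escape}, with $m=11k$ and $\beta=23980N$, gives
\[
c(\Gamma_N,\ell)>\frac{2^{23980N}}{33(L+1)}.
\]
By Lemma \ref{size}, $\Gamma_N$ has $n\le2P\cdot2^{47000N}$ vertices. As $23980/47000>0.51$ and $L$ and $P$ are constants, the result follows for all sufficiently large $N$.
\end{proof}

\section{Further directions}\label{further}

Theorem \ref{dirthm} shows that the largest cop number of a weighted digraph on $n$ vertices is $n^{1-o(1)}$. In the undirected case, we have not optimized the exponent $0.51$, and a wide gap remains.

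\begin{ques}
Is there an $\varepsilon>0$ such that every connected undirected weighted graph on $n$ vertices has cop number $O(n^{1-\varepsilon})$?
\end{ques}

The graphs $\Gamma_N$ have large degrees and edges of very different lengths, whereas the digraphs $B_d$ need neither. It would be interesting to know whether these features are necessary in the undirected case.

Finally, Lemma \ref{forward} relies on the fact that a cop who enters the wrong branch of a tree loses the length of an entire edge. If he could turn around, he could wait a short distance into one branch and might remain in time for both.

\begin{ques}
In the ordinary game, do $n^{1/2+o(1)}$ cops suffice on every subdivision of a connected undirected graph on $n$ vertices?
\end{ques}

By Theorem \ref{undirthm}, any strategy achieving such a bound must sometimes have a cop turn around inside a subdivided edge.

\end{document}
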